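\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{teono}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\bS}{\mathbf S}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gb}{\overline G}
\newcommand{\Pb}{\overline P}

\begin{document}

\title{Abhyankar's conjecture for finite group schemes of classical type}
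\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a smooth affine curve over an algebraically closed field of characteristic $p$, and let $\pi^N(U)$ be its Nori fundamental group scheme. We call a finite local group scheme of classical type if its non-commutative composition factors come from classical simple Lie algebras. Solvable group schemes are of classical type, and so are all those whose Lie algebra has dimension less than $p$, whatever their height. First, we determine which embedding problems for $\pi^N(U)$ with a kernel of classical type have a surjective solution. Second, we deduce Otabe's purely inseparable Abhyankar conjecture for groups of classical type. Third, we prove the generalized Abhyankar conjecture for the affine line when the identity component is of classical type and the group of components is arbitrary. We do not prove either conjecture for all groups.
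\end{abstract}

\maketitle

\section{Introduction}

Abhyankar \cite{Ab} predicted in 1957 which finite groups are Galois groups of \'etale covers of an affine curve in characteristic $p$: the only obstruction should come from the largest quotient of order prime to $p$. Serre \cite{Se} treated extensions by solvable groups over the affine line, Raynaud \cite{Ra} proved the conjecture for the affine line, and Harbater \cite{Ha} proved it for every affine curve. Pop \cite{Po} then solved the corresponding embedding problems.

In characteristic $p$ a curve also carries torsors under non-reduced finite group schemes. Nori's fundamental group scheme \cite{No} classifies these together with the \'etale covers. The aim of this article is to determine its finite quotients within a large class of group schemes.

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $U$ be the complement of $n\geq1$ points in a smooth connected projective curve of $p$-rank $\gamma$. Two analogues of Abhyankar's conjecture have been proposed.
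\begin{itemize}
\item[(A)] A finite local group scheme $G$ is a quotient of $\pi^N(U)$ if and only if its character group embeds in $(\mathbb Q_p/\mathbb Z_p)^{\gamma+n-1}$ (Otabe \cite[Question 3.3]{O1}).
\item[(B)] A finite group scheme $G$ is a quotient of $\pi^N(\A^1)$ if and only if it has no non-trivial linearly reductive quotient (the generalized Abhyankar conjecture, see \cite{OTZ}).
\end{itemize}
Otabe proved (A) for nilpotent groups and for the Frobenius kernels of simply connected semisimple groups \cite{O1}, and later for all solvable groups \cite{O2}. Otabe, Tonini and Zhang \cite{OTZ} realized the non-commutative simple local groups over $\A^1$ when $p>5$.

Two difficulties arise when one tries to pass from these examples to a general group. The first is that a torsor must be lifted through a kernel which is neither commutative nor smooth. The second is that a kernel $\mu_p^r$ leaves only finitely many lifts to choose from, and their number depends on the \'etale part of the torsor. Our first result shows that, for a wide class of kernels, this number is the only obstruction.

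We say that a finite local group scheme is \emph{of classical type} if each of its composition factors is $\alpha_p$, $\mu_p$ or, when $p\geq5$, a group of height one whose Lie algebra is a classical simple Lie algebra. For a finite group $\Gamma$, an $\F_p[\Gamma]$-module $M$ and a $\Gamma$-cover $V\to U$, we write $\mu_M=M\otimes\mu_p$ and denote by $\mu_{M,V}$ its twist by $V$. A torsor is \emph{saturated} if it does not reduce to a proper subgroup.

\begin{teono}[Thm. \ref{thm:embedding}]
Let $G\to\Gb$ be a surjection of finite group schemes whose kernel is local of classical type. Let $\Gamma=G(k)$, let $\Pb$ be a saturated $\Gb$-torsor over $U$, and let $V$ be the associated $\Gamma$-cover. Then $\Pb$ lifts to a $G$-torsor. It lifts to a saturated one if and only if
\[
\dim_{\F_p}\Hom_\Gamma(G^0,\mu_M)\leq\dim_{\F_p}H^1(U,\mu_{M,V})
\]
for every simple $\F_p[\Gamma]$-module $M$.
\end{teono}

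The numbers on the right are generalized Hasse--Witt invariants of $V$. For $\Gamma=1$ there is only one of them, and it equals $\gamma+n-1$.

\begin{teono}[Cor. \ref{cor:A}]
Conjecture \textup{(A)} holds, on every affine curve, for every local group of classical type.
\end{teono}

Over the affine line we can make the invariants of all the non-trivial simple modules as large as we like, by pulling back along a polynomial. Together with Raynaud's theorem this gives our third result.

\begin{teono}[Cor. \ref{cor:B}]
Conjecture \textup{(B)} holds for every finite group scheme $G$ such that $G^0$ is of classical type. In particular it holds if $G^0$ is solvable, and it holds if $p>\dim\Lie G$.
\end{teono}

Thus, once the dimension of the Lie algebra is bounded, both conjectures are true in all but finitely many characteristics, with no condition on the height. For example, they hold for all finite subgroup schemes of $\mathrm{GL}_m$ when $p>m^2$. The case of a solvable identity component includes the groups $\mu_p^r\rtimes\Gamma$, with $\Gamma$ arbitrary, in every characteristic. We know of no earlier proof of (B) for this family.

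The proof uses several older ideas. Multiplicative kernels are handled by Serre's counting argument \cite{Se}, which Otabe adapted to local groups. For a non-commutative kernel we reduce the gerbe of lifts to a commutative one, in the manner of Springer \cite{Sp}. Here the reduction comes from the Frobenius morphism of a variety of Borel pairs. To make a lift saturated we attach to it a subgroup of $G^0$ which is read on a formal disc, and we enlarge this subgroup by twisting with $\alpha_p$-torsors that are trivial to high order. The growth of the Hasse--Witt invariants rests on a projectivity statement that goes back to Nakajima \cite{Na}.

Our results fall short of the full conjectures, and we leave the following questions unanswered.
\begin{itemize}
\item \emph{Cartan type.} For $p\geq5$ the kernels that we miss are those with a composition factor of Cartan or Melikian type (Remark \ref{rmk:min}). Does Theorem \ref{thm:embedding} hold for them?
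\item \emph{Small characteristic.} For $p=2,3$ our kernels are solvable. Can the others be treated without a classification of simple Lie algebras?
\item \emph{Other curves.} For a non-local $G$ and a general $U$, Theorem \ref{thm:embedding} turns the problem into one about \'etale covers. Is the largest linearly reductive quotient of $G$ the only obstruction?
\end{itemize}

\section{Finite group schemes and their torsors}

From now on a finite group means a finite group scheme over $k$, and subgroups are closed subgroup schemes. Torsors, forms and cohomology are taken in the fppf topology. We have $G=G^0\rtimes G(k)$, and $G$ is \emph{local} if $G=G^0$. The letter $F$ denotes relative Frobenius morphisms, and $K$ is the function field of $U$. If $P$ is a $G$-torsor and $G$ acts on an affine scheme or a vector space $Y$, we write $Y_P$ for the twist of $Y$ by $P$.

\subsection{Review of torsors and simple groups}

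A finite group $G$ is a quotient of $\pi^N(U)$ if and only if there is a saturated $G$-torsor over $U$ \cite[Ch.~II]{No}. The image of a saturated torsor under a surjection is saturated. If $N$ is normal in $G$ and $\Pb$ is a $G/N$-torsor, a \emph{lift} of $\Pb$ is a $G$-torsor $P$ with an isomorphism $P/N\simeq\Pb$.

Over any base, finite locally free groups of height at most one are equivalent to locally free restricted Lie algebras, and their representations correspond \cite[II, \S7]{DG}. If $S$ is a simple Lie algebra, let $S_p$ be the restricted subalgebra of $\Der S$ generated by $\ad S$. The non-commutative simple local groups are exactly the groups of height one with Lie algebra of the form $S_p$ \cite{Vi}.

Suppose that $p\geq5$, and let $\bS_0$ be an adjoint simple algebraic group. The subalgebra $\s\subset\Lie\bS_0$ generated by the root spaces is simple and restricted. These algebras, exceptional types included, are the \emph{classical} ones. We use two known facts.
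\begin{itemize}
\item[(C1)] The map $\Aut(\bS_0)\to\Aut(\s)$ is an isomorphism of group schemes. Indeed, it is bijective on $k$-points \cite{St1}, and $\Der\s=\Lie\bS_0$ \cite[Ch.~V]{Sel}.
\item[(C2)] A simple Lie algebra which is not classical is of Cartan or Melikian type \cite{PS}. Its dimension is then at least $p$.
\end{itemize}

\begin{dfn}
A finite local group is \emph{of classical type} if each of its composition factors is $\alpha_p$, $\mu_p$ or, when $p\geq5$, a group of height one whose Lie algebra is classical.
\end{dfn}

By the Jordan--H\"older theorem, this class is stable under normal subgroups, quotients and extensions. It contains the solvable local groups.

\begin{lem}\label{lem:small}
If $G$ is local and $\dim\Lie G<p$, then $G$ is of classical type.
\end{lem}
\begin{proof}
The order $p^{\dim\Lie G}$ of $\ker F$ equals the index of $F(G)$ in $G^{(p)}$. This index cannot increase when $G$ is replaced by a quotient. Hence the Lie algebra of every composition factor has dimension less than $p$. If it is of the form $S_p$, then $3\leq\dim S<p$. So $p\geq5$, the algebra $S$ is classical by (C2), and $S_p=S$.
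\end{proof}

\subsection{Minimal normal subgroups}

A minimal normal subgroup need not be a product of simple groups, because $G$ may permute the factors infinitesimally. The following description is a version of Block's theorem \cite{Bl}. We include a proof, by the usual argument with the centroid, since $G$ may have any height.

\begin{prop}\label{prop:minimal}
Let $N$ be a minimal non-trivial normal subgroup of a finite group $G$. Suppose that $N$ is local of classical type, and put $\n=\Lie N$. Then $N$ has height one, and one of the following holds.
\begin{itemize}
\item[(a)] $N=\mu_M$ for a simple $\F_p[G(k)]$-module $M$, and $G$ acts through $G(k)$.
\item[(b)] $N\simeq\alpha_p^r$.
\item[(c)] There is a finite $G$-scheme $Z=\Spec B$, on which $N$ acts trivially, such that $\n$ is a $G$-equivariant restricted Lie algebra over $B$ and is a form over $Z$ of a classical Lie algebra $\s$.
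\end{itemize}
\end{prop}
\begin{proof}
The Frobenius kernel of $N$ is normal in $G$, so $N$ has height one. The only $G$-stable restricted subalgebras of $\n$ are $0$ and $\n$.

Suppose that $\n$ is abelian. The span of the $p$-th powers is $G$-stable. If it is zero we are in case (b). Otherwise $N\simeq\mu_p^r$ has an \'etale automorphism group, and we are in case (a).

Suppose now that $\n$ is not abelian. Its centre is then zero. Choose a simple $G$-submodule $I\subset\n$. It is an ideal, and it generates $\n$ as a restricted algebra. So $I$ is not abelian, $[I,I]=I$, and the centralizer of $I$ in $\n$ is zero.

Let $B$ be the algebra of $k$-linear endomorphisms of $I$ which commute with $\ad I$. It is commutative because $I=[I,I]$. The group $G$ acts on $B$, and $N$ acts trivially because $\n$ does. If $\mathfrak b$ is a non-zero $G$-stable ideal of $B$, then $\mathfrak bI=I$, so $\mathfrak b=B$ by Nakayama's lemma. Therefore $Z=\Spec B$ is a single orbit $G/H$, where $H\supset N$ is the stabilizer of a point $z\in Z(k)$.

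We view $I$ as an equivariant sheaf of Lie algebras on $G/H$. Its fibre $S$ at $z$ is a simple $H$-module, and its pull-back to $G$ is $S\otimes\cO_G$. The formation of the commutant of $\ad I$ is compatible with this flat base change, so $\End_N(S)=k$.

We claim that $S$ is a simple Lie algebra, that is, a simple $N$-module. Let $J$ be a simple quotient of the $N$-module $S$. By Frobenius reciprocity, $S$ embeds in the induced module $\mathrm{Ind}_N^HJ$. This module is a vector bundle on $H/N$, on which $N$ acts linearly over $\cO(H/N)$, and its closed fibres are the conjugates of $J$ under $H(k)$. So every composition factor of $S$ is such a conjugate. Translating a simple submodule of $S$ by an element of $H(k)$, we get a submodule isomorphic to $J$. The composite $S\to J\to S$ is a non-zero element of $\End_N(S)=k$. Hence $S=J$.

The image of $\n$ in $\Der S$ is $S_p$, which is therefore the Lie algebra of a simple quotient of $N$. By hypothesis $S_p$ is a classical algebra $\s$, and its ideal $S$ equals $\s$. Thus $I$ is a form of $\s$ over $Z$, and $\ad I$ is a restricted subalgebra of $\Der_BI$. The injection $\n\to\Der_BI$ then has image $\ad I$, so $\n=I$.
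\end{proof}

In case (c) we write $\bS=\Aut_Z(\n)^0$. By (C1) this is an adjoint semisimple group scheme over $Z$. The group $G$ acts on the pair $(Z,\bS)$.

\section{Lifting torsors}

In this section we lift torsors through each of the three kinds of kernel in Proposition \ref{prop:minimal}, without asking for saturation. The Cartier operator computes the cohomology of the multiplicative kernels. We then reduce the non-commutative case to the commutative one.

\subsection{The Cartier operator and commutative kernels}

Let $V\to U$ be a connected \'etale Galois cover with group $\Gamma$. Let $\overline V$ be its smooth completion and $\Sigma=\overline V\setminus V$. Let $\mathcal C$ be the Cartier operator on $\Omega(V)=H^0(V,\Omega^1_V)$, and put
\[
\Lambda(V)=\ker\bigl(1-\mathcal C:\Omega(V)\to\Omega(V)\bigr).
\]
We write $\F_p[\Sigma]_0$ for the elements of $\F_p[\Sigma]$ whose coefficients have sum zero. The facts in the next lemma are known, cf. \cite{Na}.

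\begin{lem}\label{lem:cartier}
\begin{itemize}
\item[(i)] The residues give an exact sequence
\[0\to\Pic(\overline V)[p]\to\Lambda(V)\to\F_p[\Sigma]_0\to0.\]
\item[(ii)] The $\F_p[\Gamma]$-module $\Lambda(V)$ is finite and projective.
\item[(iii)] For every finite $\F_p[\Gamma]$-module $M$ we have
\[H^1(U,\mu_{M,V})=(M\otimes\Lambda(V))^\Gamma,\qquad H^2(U,\mu_{M,V})=0.\]
\end{itemize}
\end{lem}
\begin{proof}
On the small \'etale site of a smooth curve there is an exact sequence \cite[III.4.14]{Mi}
\[
0\to\nu\xrightarrow{d\log}\Omega^1\xrightarrow{1-\mathcal C}\Omega^1\to0,\qquad\nu=\cO^\times/\cO^{\times p}.
\]
It follows that $\Lambda(V)$ consists of the forms $dg/g$ such that the divisor of $g$ on $V$ is divisible by $p$. This gives (i), where the surjectivity holds because $\Pic^0(\overline V)$ is $p$-divisible.

The operator $\mathcal C$ is $p^{-1}$-linear and preserves each of the finite-dimensional spaces $H^0(\overline V,\Omega^1(m\Sigma))$, $m\geq0$. As $k$ is algebraically closed, $1-\mathcal C$ is surjective on each of them. So the sequence
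\begin{equation}\label{eq:split}
0\to\Lambda(V)\to\Omega(V)\to\Omega(V)\to0
\end{equation}
is exact. Since $V\to U$ is \'etale and Galois, $\Omega(V)$ is projective over $\cO(U)[\Gamma]$, hence over $\F_p[\Gamma]$. Thus \eqref{eq:split} splits, which proves (ii).

The direct images of $\mu_{M,V}$ on the small \'etale site vanish except in degree one, where we find $M_V\otimes\nu$. So $H^{i+1}(U,\mu_{M,V})=H^i(U,M_V\otimes\nu)$. As $U$ is affine, this is the cohomology of the two-term complex given by $1-\mathcal C$ on $(M\otimes\Omega(V))^\Gamma$. Part (iii) now follows from the splitting of \eqref{eq:split}.
\end{proof}

\begin{lem}\label{lem:H2}
Let $C$ be a form over $U$ of a commutative finite group $C_0$ of height one. Then $H^2(U,C)=0$.
\end{lem}
\begin{proof}
Filter $\Lie C_0$ by the spans of the $p^i$-th powers, $i\geq0$. This decreasing filtration is stable under the automorphism group scheme. Its successive quotients have zero $p$-map, and the term at which it stabilizes is toral. Hence $C$ is a successive extension of forms of groups $\mu_p^r$ and $\alpha_p^r$.

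A form of $\mu_p^r$ is some $\mu_{M,V}$, and Lemma \ref{lem:cartier} applies. A form of $\alpha_p^r$ is the kernel of $F:\mathcal E\to\mathcal E^{(p)}$ for a vector bundle $\mathcal E$. Its $H^2$ vanishes because $U$ is affine.
\end{proof}

\subsection{Borel pairs and non-commutative kernels}

A \emph{Borel pair} is a Borel subgroup together with a maximal torus in it. The twists of the scheme $Z$ are curves which may be singular or non-reduced, so we need Borel pairs on such curves. Results of this kind are known, see \cite{BF}. The affine case has a short proof.

\begin{lem}\label{lem:borel}
Let $Y$ be finite and flat over $U$. Every semisimple group scheme over $Y$ has a Borel pair.
\end{lem}
\begin{proof}
Over an affine base every Borel subgroup contains a maximal torus \cite[XXVI, 2.3]{SGA}. It is therefore enough to find a section of the scheme $\mathcal B$ of Borel subgroups. This scheme is smooth and projective over $Y$. By smoothness we may assume that $Y$ is reduced.

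Let $\widetilde Y$ be the normalization of $Y$. Let $D\subset Y$ and $\widetilde D\subset\widetilde Y$ be the finite subschemes defined by the conductor. By smoothness, $\mathcal B$ has a section $b$ over $D$.

Over the function field of each component of $\widetilde Y$ the group is quasi-split, by the theorems of Tsen and Steinberg (\cite{St2}, and \cite[8.6]{BS} for imperfect fields). So the generic fibres of $\mathcal B$ contain an affine space as a dense open subset, and satisfy weak approximation. By smoothness and properness we obtain a section over $\widetilde Y$ which agrees with $b$ on $\widetilde D$. It descends to $Y$, which is the pushout of $\widetilde Y$ and $D$ along $\widetilde D$ \cite{Fe}.
\end{proof}

\begin{prop}\label{prop:lift}
Let $N\subset G$ be as in Proposition \ref{prop:minimal}, and put $\Gb=G/N$. Every $\Gb$-torsor $\Pb$ over $U$ has a lift.
\end{prop}
\begin{proof}
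A gerbe with commutative band $C$ has a global object if its class in $H^2(U,C)$ vanishes \cite[IV.3.4]{Gi}. In cases (a) and (b) the lifts form a gerbe with band $N_{\Pb}$, and we conclude by Lemma \ref{lem:H2}.

In case (c), let $W$ be the Weil restriction from $Z$ to $k$ of the scheme of Borel pairs of $\bS$. It is a smooth affine $G$-variety. The group $\bS$ is split, since $Z$ is finite over $k$. So $W$ is a homogeneous space
\[
W\simeq\Res_{Z/k}\bS\,/\,\Res_{Z/k}\mathbf T
\]
for a maximal torus $\mathbf T\subset\bS$. The adjoint action identifies $N$ with a normal subgroup of $\Res_{Z/k}\bS$. This has two consequences.

First, the stabilizer in $N$ of a point of $W$, with values in any scheme, is locally isomorphic to the commutative group $C_0=N\cap\Res_{Z/k}\mathbf T$.

Second, $\n$ contains all the root spaces, so it surjects onto every tangent space of $W$. The $N$-orbit of a geometric point therefore has length $p^{\dim W}$, and is a whole fibre of $F:W\to W^{(p)}$. By the fibrewise criterion of flatness, the action map
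\begin{equation}\label{eq:trans}
N\times W\to W\times_{W^{(p)}}W
\end{equation}
is faithfully flat.

The homomorphism $F:G\to G^{(p)}$ kills $N$. So $\Gb$ acts on $Z^{(p)}$, $\bS^{(p)}$ and $W^{(p)}$. The twist $(W^{(p)})_{\Pb}$ classifies the Borel pairs of a semisimple group scheme over $(Z^{(p)})_{\Pb}$, which is finite and flat over $U$. By Lemma \ref{lem:borel} this twist has a section $s$ over $U$.

Consider the stack over $U$ of pairs $(P,w)$, where $P$ is a lift of $\Pb$ and $w$ is a section of $W_P$ which maps to $s$ under $F:W_P\to(W^{(p)})_{\Pb}$. Such pairs exist locally, because $F:W\to W^{(p)}$ is faithfully flat. Any two of them are locally isomorphic by \eqref{eq:trans}. Their automorphism groups are locally isomorphic to $C_0$. So this stack is a gerbe whose band is a form of $C_0$. By Lemma \ref{lem:H2} it has an object over $U$.
\end{proof}

\section{Saturated lifts}

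We now pass from an arbitrary lift to a saturated one. In cases (b) and (c) we measure a lift by a subgroup of $G^0$ which depends only on its restriction to a formal disc. A small modification of the lift cannot shrink this subgroup, and enough modifications are available to make it contain $N$. In case (a) we count.

Throughout \S\ref{sec:disc}, the pair $N\subset G$ is as in Proposition \ref{prop:minimal}, and $\Pb$ is a saturated torsor under $\Gb=G/N$.

\subsection{Monodromy on a formal disc}\label{sec:disc}

The modifications come from the following elements.

\begin{lem}\label{lem:nilp}
In cases \textup{(b)} and \textup{(c)}, for every $G$-torsor $P$, the $K$-vector space $\n_P(K)$ is spanned by sections $x\in\n_P(U)$ with $x^{[p]}=0$.
\end{lem}
\begin{proof}
We can clear denominators, so it suffices to find such elements in $\n_P(K)$. In case (b) every element will do.

In case (c), choose a Borel pair of $\bS_P$ by Lemma \ref{lem:borel}, and restrict it to the generic fibre $Z_K$ of $Z_P$. Let $\mathfrak r\subset\n_P(K)$ be the highest root space. Let $\mathbf U^-$ be the Weil restriction to $K$ of the unipotent radical of the opposite Borel subgroup. The elements $\mathrm{Ad}(g)x$, with $g\in\mathbf U^-(K)$ and $x\in\mathfrak r$, have zero $p$-th power.

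The variety $\mathbf U^-$ is an affine space, so its $K$-points are Zariski dense. We may therefore check that these elements span after passing to an algebraic closure $\overline K$. There the algebra becomes $\s\otimes\cO(Z_{\overline K})$. The $\bS_0$-module $\s$ is simple, so it is spanned by the translates of a highest root vector under the negative unipotent subgroup. The lemma follows.
\end{proof}

Fix $u\in U(k)$, a function $t\in\cO(U)$ which is a uniformizer at $u$, and a $k$-point of $\Pb$ above $u$. Choose $q=p^h$, with $h\geq1$, such that $F^h$ kills $G^0$. Put
\[
R=k[[t]],\qquad R'=k[[t^{1/q}]],\qquad R''=R'\otimes_RR'=R'[\varepsilon]/(\varepsilon^q),
\]
where $\varepsilon=1\otimes t^{1/q}-t^{1/q}\otimes1$ and $R'$ acts through the first factor.

Let $P$ be a lift of $\Pb$. The connected component of $P_R$ above the chosen point is a $G^0$-torsor over $R$. Its pull-back along the $q$-th power map of $R$ is its image under $F^h$, which is trivial. So it has an $R'$-point $\sigma$, and $\sigma$ is unique because $R'$ is reduced. We define $c(P)\in G^0(R'')$ by
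\[
\mathrm{pr}_2^*\sigma=\mathrm{pr}_1^*\sigma\cdot c(P).
\]

\begin{dfn}
The \emph{local monodromy} $L(P)$ is the smallest subgroup $L\subset G^0$ such that $c(P)\in L(R'')$.
\end{dfn}

\begin{lem}\label{lem:local}
\begin{itemize}
\item[(i)] If $L(P)$ contains $N$, then $P$ is saturated.
\item[(ii)] There is an integer $m$, depending on $P$, such that $L(P')\supset L(P)$ for every lift $P'$ with $c(P')\equiv c(P)\bmod t^m$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $Q\subset P$ be a reduction to a subgroup $H$. Since $\Pb$ is saturated, $HN=G$. In particular $H(k)=G(k)$, so $Q$ and $P$ have the same $k$-points. We apply the construction of $\sigma$ to $Q$. By uniqueness $\sigma$ lies in $Q$, so $c(P)\in H(R'')$. Thus $N\subset L(P)\subset H$, and $H=G$.

(ii) Let $\mathfrak a(P)$ be the kernel of $c(P)^*:\cO(G^0)\to R''$. A subgroup contains $c(P)$ exactly when its ideal lies in $\mathfrak a(P)$. The algebra $\cO(G^0)$ is finite-dimensional and $\bigcap_mt^mR''=0$. So, for large $m$, the kernel of $\cO(G^0)\to R''/t^m$ is $\mathfrak a(P)$. For such an $m$ the congruence gives $\mathfrak a(P')\subset\mathfrak a(P)$, and hence $c(P)\in L(P')(R'')$.
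\end{proof}

\begin{prop}\label{prop:sat}
In cases \textup{(b)} and \textup{(c)}, the torsor $\Pb$ has a saturated lift.
\end{prop}
\begin{proof}
Lifts exist by Proposition \ref{prop:lift}. Choose a lift $P$ for which $L=L(P)$ has the largest possible order, and take $m$ as in Lemma \ref{lem:local}(ii).

Let $x\in\n_P(U)$ satisfy $x^{[p]}=0$. It defines a homomorphism $e_x:\alpha_{p,U}\to N_P$. The group $N_P$ acts on $P$ by automorphisms of the lift, so $\alpha_p$ does too. Let $E$ be the $\alpha_p$-torsor
\[
E:\quad y^p=t^{pm+1},
\]
and let $P'=E\times^{\alpha_p}P$ be the contracted product. It is again a lift of $\Pb$.

The distinguished $R'$-point of $P'$ is the class of $(y,\sigma)$, where $y=t^mt^{1/p}$. We have $\mathrm{pr}_2^*y-\mathrm{pr}_1^*y=t^m\eta$, with $\eta=\varepsilon^{q/p}$. Let $\xi\in\n\otimes R'$ be the expression of $x$ in the trivialization $\sigma$, and let $e_\xi:\alpha_{p,R'}\to N_{R'}$ be the corresponding homomorphism. Then
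\[
c(P')=e_\xi(t^m\eta)\,c(P).
\]
In particular $c(P')\equiv c(P)\bmod t^m$, so $L(P')\supset L$. By maximality $L(P')=L$, and therefore $e_\xi(t^m\eta)\in L(R'')$.

This point is defined over the subring $R'[\eta]/(\eta^p)$ of $R''$, so it is a point of $L$ over that subring. Reducing modulo $\eta^2$ gives $t^m\xi\in(\Lie L)\otimes R'$. Hence $\xi\in(\Lie L)\otimes R'$.

By Lemma \ref{lem:nilp}, the elements $\xi$ obtained in this way span $\n\otimes R'[1/t]$. So $\n\subset\Lie L$. As $N$ has height one, $N\subset L$. By Lemma \ref{lem:local}(i), $P$ is saturated.
\end{proof}

\subsection{The embedding theorem}

\begin{thm}\label{thm:embedding}
Let $G\to\Gb$ be a surjection of finite groups whose kernel is local of classical type. Let $\Gamma=G(k)$, let $\Pb$ be a saturated $\Gb$-torsor over $U$, and put $V=\Pb/\Gb^0$. Then $\Pb$ has a lift. It has a saturated lift if and only if
\begin{equation}\label{eq:cond}
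\dim_{\F_p}\Hom_\Gamma(G^0,\mu_M)\leq\dim_{\F_p}H^1(U,\mu_{M,V})
\end{equation}
for every simple $\F_p[\Gamma]$-module $M$.
\end{thm}
\begin{proof}
The first assertion follows from Proposition \ref{prop:lift} by induction on the order of the kernel.

Suppose that $P$ is a saturated lift. An element $\chi\in\Hom_\Gamma(G^0,\mu_M)$ extends to a homomorphism $G\to\mu_M\rtimes\Gamma$ which is the identity on $\Gamma$. The image of $P$ is a lift of $V$, so it defines a class in $H^1(U,\mu_{M,V})$. This class is additive in $\chi$. If $\chi\neq0$, the homomorphism is surjective because $M$ is simple. The image of $P$ is then saturated, so it is not induced from $V$, and the class is non-zero. This proves \eqref{eq:cond}.

Conversely, assume \eqref{eq:cond}. It passes from $G$ to its quotients by local normal subgroups. By induction we may therefore assume that the kernel $N$ is a minimal normal subgroup of $G$. Cases (b) and (c) are settled by Proposition \ref{prop:sat}. So let $N=\mu_M$, with $M$ simple.

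Lifts exist, and their isomorphism classes form a principal homogeneous set under $H^1(U,\mu_{M,V})$. Suppose that a lift $P$ reduces to a proper subgroup $H$. Then $HN=G$. The group $H\cap N$ is normalized by $H$ and by $N$, and it is not $N$, so it is trivial. Thus $H$ is the image of a section $s:\Gb\to G$, and $P$ is isomorphic to the lift $s_*\Pb$. It is now enough to show that there are fewer sections than lifts.

This is clear if there is no section. Otherwise fix one, and write $G=N\rtimes\Gb$. The sections correspond to the cocycles $\Gb\to N$. A cocycle is trivial on $\Gamma$, because $N(k)=1$. So it is determined by its restriction to $\Gb^0$, which is a $\Gamma$-equivariant homomorphism. Hence there are at most $|\Hom_\Gamma(\Gb^0,N)|$ sections. On the other hand $G^0=N\times\Gb^0$, so
\[
|\Hom_\Gamma(\Gb^0,N)|<|\End_\Gamma(N)|\cdot|\Hom_\Gamma(\Gb^0,N)|=|\Hom_\Gamma(G^0,N)|.
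\]
By \eqref{eq:cond} the right-hand side is at most the number of lifts.
\end{proof}

\begin{cor}\label{cor:A}
A local group $G$ of classical type is a quotient of $\pi^N(U)$ if and only if its character group embeds in $(\mathbb Q_p/\mathbb Z_p)^{\gamma+n-1}$.
\end{cor}
\begin{proof}
Take $\Gb=1$. By Lemma \ref{lem:cartier}, $H^1(U,\mu_p)$ has dimension $\gamma+n-1$. The character group of $G$ is a finite abelian $p$-group whose $p$-torsion is $\Hom(G,\mu_p)$. So the stated condition is \eqref{eq:cond}.
\end{proof}

\section{The affine line}

In this section $U=\A^1$. It remains to arrange \eqref{eq:cond} for the non-trivial simple modules. A tame pull-back makes all their Hasse--Witt invariants positive, and each further Artin--Schreier pull-back multiplies them by $p$. We call a polynomial $f:\A^1\to\A^1$ \emph{separable} if $f'\neq0$.

\subsection{Growth of the Hasse--Witt invariants}

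\begin{prop}\label{prop:growth}
Let $V\to\A^1$ be a connected \'etale Galois cover with group $\Gamma$, and let $a$ be an integer. There is a separable polynomial $f$ such that $f^*V$ is connected and
\[
\dim_{\F_p}H^1(\A^1,\mu_{M,f^*V})\geq a
\]
for every non-trivial simple $\F_p[\Gamma]$-module $M$.
\end{prop}
\begin{proof}
The group $\Gamma$ has no non-trivial quotient of order prime to $p$. Let $e$ be the prime-to-$p$ part of the order of an inertia group at infinity. The cyclic cover $t\mapsto t^e$ is then linearly disjoint from $V$. After pulling back along it, $V$ is still connected, and by Abhyankar's lemma its inertia group $I$ is a $p$-group.

We first show that $(M\otimes\Lambda(V))^\Gamma\neq0$. We have $\Sigma=\Gamma/I$, so
\[
\Hom_\Gamma(\F_p[\Sigma],M^\vee)=(M^\vee)^I\neq0.
\]
A non-zero homomorphism cannot vanish on $\F_p[\Sigma]_0$, since $M^\vee$ is simple and non-trivial. By Lemma \ref{lem:cartier}(i), $M^\vee$ is therefore a quotient of $\Lambda(V)$. By Lemma \ref{lem:cartier}(ii), the projective cover of $M^\vee$ is a direct summand of $\Lambda(V)$. Group algebras are symmetric, so the socle of this projective cover is again $M^\vee$. Thus
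\[
(M\otimes\Lambda(V))^\Gamma=\Hom_\Gamma(M^\vee,\Lambda(V))\neq0.
\]

Next, the maps $t\mapsto c(t^p-t)$, with $c\in k^\times$, give infinitely many distinct \'etale covers of $\A^1$ with group $\Delta=\mathbb Z/p\mathbb Z$. Choose one which is not dominated by $V$, and let $V'$ be the pull-back of $V$ along it. Then $V'$ is connected. Over the original line it is \'etale and Galois, with group $\Gamma\times\Delta$.

By Lemma \ref{lem:cartier}(ii), $\Lambda(V')$ is projective over $\F_p[\Gamma\times\Delta]$, and so is $M\otimes\Lambda(V')$. Hence $(M\otimes\Lambda(V'))^\Gamma$ is projective, and therefore free, over $\F_p[\Delta]$. Its $\Delta$-invariants are $(M\otimes\Lambda(V))^\Gamma$. It follows that
\[
\dim(M\otimes\Lambda(V'))^\Gamma=p\,\dim(M\otimes\Lambda(V))^\Gamma.
\]
We repeat this step as often as needed, and apply Lemma \ref{lem:cartier}(iii).
\end{proof}

\subsection{Realization over the affine line}

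\begin{thm}\label{thm:line}
Let $G$ be a finite group with no non-trivial linearly reductive quotient. Let $N$ be a normal subgroup which is local of classical type. If $G/N$ is a quotient of $\pi^N(\A^1)$, then so is $G$.
\end{thm}
\begin{proof}
Let $\Pb$ be a saturated torsor under $\Gb=G/N$, and let $V$ be the associated $\Gamma$-cover. For the trivial module we have $\Hom_\Gamma(G^0,\mu_p)=\Hom(G,\mu_p)=0$, because $\mu_p$ is linearly reductive. There are finitely many other simple modules. So Proposition \ref{prop:growth} gives a separable polynomial $f$ such that $f^*V$ is connected and satisfies \eqref{eq:cond} for every simple $M$. By Theorem \ref{thm:embedding}, it suffices to check that $f^*\Pb$ is saturated.

Suppose that $f^*\Pb$ reduces to $H\subset\Gb$. Then $H(k)=\Gamma$, because $f^*V$ is connected. So $\Pb/H\to\A^1$ is finite and radicial. It has a point over a separable extension of $K$, and hence a $K$-point. This point extends to a section, since $\A^1$ is normal. Thus $\Pb$ reduces to $H$, and $H=\Gb$.
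\end{proof}

\begin{cor}\label{cor:B}
Let $G$ be a finite group such that $G^0$ is of classical type. This is the case if $G^0$ is solvable or if $p>\dim\Lie G$. Then $G$ is a quotient of $\pi^N(\A^1)$ if and only if it has no non-trivial linearly reductive quotient.
\end{cor}
\begin{proof}
The remark on $\dim\Lie G$ is Lemma \ref{lem:small}. A finite linearly reductive group is an extension of a constant group of order prime to $p$ by a local diagonalizable group \cite[IV, \S3]{DG}. If it is non-trivial, it therefore surjects onto $\mu_p$ or onto a non-trivial group of order prime to $p$. Neither is a quotient of $\pi^N(\A^1)$, so the condition is necessary.

Conversely, the condition implies that $\Gamma=G/G^0$ is generated by its Sylow $p$-subgroups. By Raynaud's theorem \cite{Ra}, every such group is the Galois group of a connected \'etale cover of $\A^1$. We apply Theorem \ref{thm:line} with $N=G^0$.
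\end{proof}

\begin{rmk}\label{rmk:min}
Theorems \ref{thm:embedding} and \ref{thm:line} make no assumption on the type of the quotient. So, in a counterexample of least order to (A) or to (B), the identity component is non-trivial and no local minimal normal subgroup is of classical type. For $p\geq5$, each such subgroup has a composition factor $S_p$ with $S$ of Cartan or Melikian type.
\end{rmk}

\section*{Summary of notation}

\noindent\textbf{Curves:}
\begin{itemize}
\item $U$ is a smooth affine curve with function field $K$ and $n$ points at infinity, and $\gamma$ is the $p$-rank of its completion;
\item $V\to U$ is an \'etale $\Gamma$-cover, with points at infinity $\Sigma$;
\item $\Lambda(V)$ is the module of Cartier-fixed differentials on $V$.
\end{itemize}

\noindent\textbf{Groups and torsors:}
\begin{itemize}
\item $G^0$ is the identity component of $G$, and $\Gamma=G(k)$;
\item $\mu_M=M\otimes\mu_p$, and $\mu_{M,V}$ is its twist by $V$;
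\item $Z$ and $\bS$ are the finite scheme and the semisimple group attached to a non-commutative minimal normal subgroup;
\item $L(P)$ is the local monodromy of a lift $P$.
\end{itemize}

\begin{thebibliography}{SGA3}
\bibitem[Ab]{Ab} S. Abhyankar, \emph{Coverings of algebraic curves}, Amer. J. Math. 79 (1957).
\bibitem[BF]{BF} P. Belkale and N. Fakhruddin, \emph{Triviality properties of principal bundles on singular curves}, Algebr. Geom. 6 (2019).
\bibitem[Bl]{Bl} R. Block, \emph{Determination of the differentiably simple rings with a minimal ideal}, Ann. of Math. 90 (1969).
\bibitem[BS]{BS} A. Borel and T. A. Springer, \emph{Rationality properties of linear algebraic groups II}, T\^ohoku Math. J. 20 (1968).
\bibitem[DG]{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.
\bibitem[Fe]{Fe} D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003).
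\bibitem[Gi]{Gi} J. Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.
\bibitem[Ha]{Ha} D. Harbater, \emph{Abhyankar's conjecture on Galois groups over curves}, Invent. Math. 117 (1994).
\bibitem[Mi]{Mi} J. S. Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.
\bibitem[Na]{Na} S. Nakajima, \emph{Equivariant form of the Deuring--\v{S}afarevi\v{c} formula for Hasse--Witt invariants}, Math. Z. 190 (1985).
\bibitem[No]{No} M. V. Nori, \emph{The fundamental group-scheme}, Proc. Indian Acad. Sci. Math. Sci. 91 (1982).
\bibitem[O1]{O1} S. Otabe, \emph{On a purely inseparable analogue of the Abhyankar conjecture for affine curves}, Compos. Math. 154 (2018); arXiv:1705.05979.
\bibitem[O2]{O2} S. Otabe, \emph{An embedding problem for finite local torsors over twisted curves}, arXiv:1903.00726.
\bibitem[OTZ]{OTZ} S. Otabe, F. Tonini and L. Zhang, \emph{A generalized Abhyankar's conjecture for simple Lie algebras in characteristic $p>5$}, Math. Ann. 383 (2022).
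\bibitem[Po]{Po} F. Pop, \emph{\'Etale Galois covers of affine smooth curves}, Invent. Math. 120 (1995).
\bibitem[PS]{PS} A. Premet and H. Strade, \emph{Simple Lie algebras of small characteristic VI. Completion of the classification}, J. Algebra 320 (2008).
\bibitem[Ra]{Ra} M. Raynaud, \emph{Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture d'Abhyankar}, Invent. Math. 116 (1994).
\bibitem[Sel]{Sel} G. B. Seligman, \emph{Modular Lie algebras}, Springer, 1967.
\bibitem[Se]{Se} J.-P. Serre, \emph{Construction de rev\^etements \'etales de la droite affine en caract\'eristique $p$}, C. R. Acad. Sci. Paris 311 (1990).
\bibitem[SGA3]{SGA} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.
\bibitem[Sp]{Sp} T. A. Springer, \emph{Nonabelian $H^2$ in Galois cohomology}, Proc. Sympos. Pure Math. 9 (1966).
\bibitem[St1]{St1} R. Steinberg, \emph{Automorphisms of classical Lie algebras}, Pacific J. Math. 11 (1961).
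\bibitem[St2]{St2} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).
\bibitem[Vi]{Vi} F. Viviani, \emph{Simple finite group schemes and their infinitesimal deformations}, Rend. Semin. Mat. Univ. Politec. Torino 68 (2010).
\end{thebibliography}

\end{document}
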